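\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Global stability without boundary data]{Global stability without boundary data\\for a coupled physics inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a positive coefficient $q$ in $\Delta u+qu=0$ from the energy density $qu^2$ of one solution, in dimension $n\ge2$. For almost every $q$, in the sense of prevalence, and for every sign changing solution, we prove H\"older stability with no information on the boundary values of $u$, the error on $qu^2$ being measured in $L^1$. Neither the change of sign nor the exceptional set of coefficients can be dispensed with. For every $q$, we prove H\"older stability when $|u|$ is known only on the part of the boundary touched by one nodal domain.
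\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz open set and let $u$ be a real solution to
\begin{equation}\label{sch}
\Delta u+qu=0\quad\text{in }\Omega .
\end{equation}
We study the determination of the positive coefficient $q$ from the internal measurement $qu^2$. The problem comes from the method of Ammari, Capdeboscq, de Gournay, Rozanova-Pierrat and Triki \cite{ACGRT}, in which microwave imaging is combined with ultrasound.

Uniqueness and local stability for prescribed Dirichlet data are due to Triki \cite{T}. Alessandrini \cite[Theorem 1.1]{A} proved a global H\"older estimate for $q$ on interior subsets, allowing an arbitrary solution and making no spectral assumption. His data are $qu^2$ in $\Omega$ and $|u|$ on the whole of $\partial\Omega$, both in the uniform norm. Choulli and Triki obtained weighted estimates \cite{CT1} and, for Lipschitz coefficients which agree on $\partial\Omega$, H\"older estimates which reach the boundary under conditions on the Dirichlet datum \cite{CT2}. The latter paper also treats measurements in a subdomain, when the Cauchy data of $q$ are known on a portion of $\partial\Omega$. See also Choulli \cite{C} and, for generic uniqueness in linearized hybrid problems, Kuchment and Steinhauer \cite{KS}.

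All these results use the boundary values of the solution. This is natural, since $F=qu^2$ turns \eqref{sch} into the equation $-\Delta u=F/u$, which calls for a boundary condition. We shall show that, nevertheless, the boundary values are almost always superfluous as soon as $u$ changes sign. Thus the zeros of $u$, usually the main obstacle to stability, carry enough information to replace the boundary measurement.

Two examples indicate how much can be expected.

\emph{Positive solutions.} Let $q$ lie between two positive constants, and let $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ be a positive solution which is not identically zero on $\partial\Omega$. Fix $\lambda>1$. By Schauder's fixed point theorem there is $\tilde u\in\lambda u+W^{1,2}_0(\Omega)$ such that
\begin{equation*}
-\Delta\tilde u=\frac{qu^2}{\max\{\tilde u,u\}} .
\end{equation*}
The right hand side lies between $0$ and $qu$, so $\tilde u\in C(\overline\Omega)$ and $\tilde u\le\lambda u$. The function $\tilde u-u$ is harmonic where it is negative, so $\tilde u\ge u$. Therefore $\tilde u$ solves \eqref{sch} with the coefficient $\tilde q=qu^2/\tilde u^2$, and
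\begin{equation}\label{nonuniq}
\tilde q\tilde u^2=qu^2,\qquad \lambda^{-2}q\le\tilde q\le q,\qquad \tilde q\ne q .
\end{equation}

\emph{Coefficients with a local symmetry.} Let $\Omega$ be the unit ball. Suppose in addition that $\|q\|_\infty$ is less than the first Dirichlet eigenvalue of $-\Delta$, and that $q$ is constant near $(0,\dots,0,1)$. For $a<1$ close to $1$, solve \eqref{sch} in $\Omega\cap\{x_n<a\}$ with boundary values $a-x_n$. The solution $u$ is positive, and the previous construction gives $\tilde u,\tilde q$ in this domain. Continue $u,\tilde u$ to the cap $\Omega\cap\{x_n>a\}$ by odd reflection across $\{x_n=a\}$, and $\tilde q$ by even reflection. We obtain sign changing solutions in $\Omega$ for which \eqref{nonuniq} holds.

So we must require a change of sign, and we must exclude some coefficients. Our main result says that nothing else is needed.

We keep the a priori assumptions of \cite{A}. For given $K\ge1$ and $E,H>0$ they are
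\begin{equation}\label{K}
K^{-1}\le q\le K\quad\text{a.e. in }\Omega ,
\end{equation}
\begin{equation}\label{EH}
\int_\Omega(u^2+|\nabla u|^2)\le E^2,\qquad \int_\Omega qu^2\ge H^2 .
\end{equation}
The domain is of Lipschitz class with constants $\rho,M$. This means that each boundary point can be moved to the origin by a rigid motion in such a way that, in the cylinder $\{|x'|<\rho/M,\ |x_n|<\rho\}$, $\Omega$ is the region above the graph of a function $\zeta$ with $\zeta(0)=0$ and $\|\zeta\|_\infty+\rho\|\nabla\zeta\|_\infty\le M\rho$. Here $x=(x',x_n)$. We call $n,K,E,H,\rho,M,|\Omega|$ the \emph{a priori data}. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and
\begin{equation*}
\Omega_d=\{x\in\Omega\ |\ \operatorname{dist}(x,\partial\Omega)>d\}.
\end{equation*}
Solutions are identified with their representatives in $C^1(\Omega)$.

To give a meaning to ``almost every coefficient'', fix $\phi\in C_0^\infty(B_{1/2})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/4}$, and set
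\begin{equation}\label{random}
p_t(x)=\sum_{k=1}^\infty e^{-k^2}\sum_{j\in\mathbb Z^n}t_{k,j}\,\phi(2^kx-j),
\end{equation}
where the $t_{k,j}$ are independent random variables, uniformly distributed in $[-1,1]$. The function $p_t$ is smooth, and each of its derivatives is bounded independently of $t$. We call a Borel set $\mathcal N\subset L^\infty(\Omega)$ \emph{negligible} if
\begin{equation*}
\mathbb P(q_0+bp_t\in\mathcal N)=0\quad\text{for every }q_0\in L^\infty(\Omega)\text{ and every }b\in(0,1].
\end{equation*}
The complement of such a set is prevalent in the sense of Hunt, Sauer and Yorke \cite{HSY}, and dense, in each of the spaces $L^\infty(\Omega)$, $C^l(\overline\Omega)$ and $C^\infty(\overline\Omega)$.

\begin{theorem}\label{main}
There is a negligible set $\mathcal N\subset L^\infty(\Omega)$, depending only on $\Omega$, with the following property. Let $q_1,q_2$ satisfy \eqref{K}, with $q_1\notin\mathcal N$, and let $u_1,u_2\in W^{1,2}(\Omega)$ be corresponding solutions to \eqref{sch}. Let $d>0$, and assume that $u_1$ satisfies \eqref{EH} and vanishes at some point of $\Omega_d$. If $\varepsilon>0$ and
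\begin{equation}\label{errL1}
\|q_1u_1^2-q_2u_2^2\|_{L^1(\Omega)}\le\varepsilon ,
\end{equation}
then
\begin{equation}\label{stab}
\|q_1-q_2\|_{L^1(\Omega_d)}\le C\varepsilon^\eta .
\end{equation}
The exponent $\eta\in(0,1)$ depends only on $d$ and the a priori data. The constant $C$ depends only on these quantities and on $q_1$.
\end{theorem}

Our second result has no exceptional set and has uniform constants. A \emph{nodal domain} of $u$ is a connected component of $\{x\in\Omega\ |\ u(x)\ne0\}$.

\begin{theorem}\label{one}
Let $q_1,q_2$ satisfy \eqref{K}, let $u_1,u_2\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ be corresponding solutions to \eqref{sch}, and let $u_1$ satisfy \eqref{EH}. Let $d,\varepsilon>0$ and let $D$ be a nodal domain of $u_1$ which meets $\Omega_d$. If
\begin{equation}\label{errD}
\|q_1u_1^2-q_2u_2^2\|_{L^\infty(\Omega)}\le\varepsilon,\qquad
\big||u_1|-|u_2|\big|\le\sqrt{K\varepsilon}\quad\text{on }\partial D\cap\partial\Omega ,
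\end{equation}
then \eqref{stab} holds with $C$ and $\eta$ depending only on $d$ and the a priori data.
\end{theorem}

Theorem \ref{one} contains \cite[Theorem 1.1]{A}, where the second condition in \eqref{errD} is imposed on all of $\partial\Omega$. That condition is void if $\overline D\subset\Omega$.

Together, the two theorems settle the uniqueness question for almost every coefficient. We consider coefficients lying between positive constants and solutions in $W^{1,2}(\Omega)\cap C(\overline\Omega)$, and we say that $qu^2$ \emph{determines} $q$ if no other coefficient has a solution with the same energy density.

\begin{corollary}\label{dich}
Let $q\notin\mathcal N$ satisfy \eqref{K} and let $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ be a nontrivial solution to \eqref{sch}. Then $qu^2$ determines $q$ if and only if $u$ changes sign in $\Omega$ or vanishes identically on $\partial\Omega$.
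\end{corollary}

\begin{remark}
In Theorem \ref{main} one set $\mathcal N$ serves for all solutions, and $q_2$ is allowed to belong to it. The proof also shows that, for $q_1\notin\mathcal N$, the theorem holds in every connected Lipschitz subdomain of $\Omega$. Hence a measurement in a small ball which meets the nodal set determines $q_1$ in that ball.

The dependence of $C$ on $q_1$ is unavoidable. To see this, approximate the coefficient $q$ of the second example uniformly by coefficients $q_1\notin\mathcal N$, keep the Dirichlet datum of $u$, and take $(q_2,u_2)=(\tilde q,\tilde u)$. We make no attempt to optimize $\eta$.
\end{remark}

The idea behind Theorem \ref{main} is the following. For exact data, $u_1$ and $u_2$ have the same zeros. After a choice of sign, $w=u_1-u_2$ solves $\Delta w-\sqrt{q_1q_2}\,w=0$ near a regular zero. So $u_1$ and $w$ vanish on a common hypersurface, while their equations have potentials of opposite signs. A small bump added to $q_1$ moves the two nodal sets in opposite directions. We show that there are many more independent bumps than a change of the solutions can compensate.

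Section 2 states a local result, Theorem \ref{local}, and derives the results above. The set $\mathcal N$ is constructed in Section 3, and Theorem \ref{local} is proved in Section 4.

\section{Proof of the main theorems}
The main tool is an estimate near a regular point of the nodal set.

\begin{theorem}\label{local}
There are a negligible set $\mathcal N\subset L^\infty(\Omega)$ and a number $\theta\in(0,1)$, the latter depending only on $n$, with the following property. Let $q_1\in L^\infty(\Omega)\setminus\mathcal N$ and $B=B_R(x_0)\subset\Omega$. Let $q_1,q_2$ satisfy \eqref{K} in $B$, and let $u_1,u_2$ be corresponding solutions in $B$ such that, for some $A\ge1$,
\begin{equation*}
\|u_1\|_{L^\infty(B)}\le A,\quad u_1(x_0)=0,\quad|\nabla u_1(x_0)|\ge A^{-1},\quad \|q_1u_1^2-q_2u_2^2\|_{L^\infty(B)}\le\varepsilon .
\end{equation*}
If $0<\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{eq:local}
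\min_\pm\|u_1\pm u_2\|_{L^\infty(B_{r_1}(x_0))}\le C\varepsilon^{\theta/6}.
\end{equation}
Here $r_1\in(0,R/2)$ and $C$ depend only on $n,K,A,R$, and $\varepsilon_0>0$ depends only on these and on $q_1$.
\end{theorem}

In the rest of this section we assume, as we may, that $d\le1$. Unless otherwise stated, $c,C$ are positive constants depending only on $d$ and the a priori data.

We use two known facts on unique continuation. First, under \eqref{K} and \eqref{EH} there are $C,N,\delta>0$, depending only on $d$ and the a priori data, such that
\begin{equation}\label{uc}
\int_{B_{2r}(x)}u^2\le C\int_{B_r(x)}u^2,\qquad \int_{B_r(x)}u^2\ge C^{-1}r^N,\qquad\int_{\Omega_d}|u|^{-\delta}\le C
\end{equation}
for $x\in\Omega_{d/2}$ and $0<r\le d/4$. The first and third inequalities are \cite[Theorems 4.2 and 2.3]{A}, and rest on the work of Garofalo and Lin \cite{GL}. The second follows from \cite[Theorem 4.1]{A} by iterating the first.

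Next, suppose that $w\in W^{1,2}(\Omega)$ solves $\Delta w+\mathsf cw=g$ with $|\mathsf c|\le K$, that $B_{2r}(x)\subset\Omega$, and that $\|w\|_{L^2(B_r(x))}+\|g\|_{L^2(\Omega)}\le\gamma$. Then
\begin{equation}\label{ps}
\|w\|_{L^2(\Omega_d)}\le C\gamma^\mu\big(\gamma+\|w\|_{L^2(\Omega)}\big)^{1-\mu},
\end{equation}
where $C$ and $\mu\in(0,1)$ depend only on $r,d$ and the a priori data. This is \cite[Theorem 5.1]{ARRV}, applied to a set $\Omega_{d'}$ with $d'$ small; such sets are connected because $\Omega$ is of Lipschitz class.

From now on we write
\begin{equation*}
w=u_1-u_2,\qquad f=|q_1u_1^2-q_2u_2^2| .
\end{equation*}
The hypotheses of all our theorems are unchanged if $u_2$ is replaced by $-u_2$. The identity used in the next lemma appears, in a different form, in \cite{CT1,CT2}.

\begin{lemma}\label{point}
Under \eqref{K}, the following inequalities hold almost everywhere:
\begin{gather}
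u_1^2\le K^2u_2^2+Kf,\qquad u_2^2\le K^2u_1^2+Kf,\label{comp}\\
|\Delta w-\sqrt{q_1q_2}\,w|\le2\sqrt{Kf}\quad\text{where }u_1u_2\ge0,\label{good}\\
|\Delta w|\le K|w|+2\sqrt{Kf}.\label{diffin}
\end{gather}
\end{lemma}
\begin{proof}
The inequalities \eqref{comp} are immediate. We have
\begin{equation*}
\Delta w-\sqrt{q_1q_2}\,w=-(\sqrt{q_1}+\sqrt{q_2})(\sqrt{q_1}u_1-\sqrt{q_2}u_2).
\end{equation*}
If $u_1u_2\ge0$, the last factor has modulus at most $\sqrt f$, which gives \eqref{good} and \eqref{diffin}. If $u_1u_2<0$, then $|\Delta w|\le K(|u_1|+|u_2|)=K|w|$.
\end{proof}

Since \eqref{diffin} holds regardless of signs, it suffices to control $w$ on one ball.

\begin{lemma}\label{ball}
Let $q_1,q_2$ satisfy \eqref{K} and let $u_1$ satisfy \eqref{EH}. If $B_{2r}(x)\subset\Omega$ and
$\|f\|_{L^1(\Omega)}^{1/2}+\|w\|_{L^\infty(B_r(x))}\le\gamma$, then
\begin{equation*}
\|q_1-q_2\|_{L^1(\Omega_d)}\le C\gamma^{\eta_0},
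\end{equation*}
where $C$ and $\eta_0\in(0,1)$ depend only on $r,d$ and the a priori data.
\end{lemma}
\begin{proof}
We may assume $\gamma\le1$. Then $\|u_2\|_{L^2(\Omega)}\le C$ by \eqref{comp}. By \eqref{diffin} we can write $\Delta w+\mathsf cw=g$ with $|\mathsf c|\le K$ and $|g|\le2\sqrt{Kf}$, so \eqref{ps} gives $\|w\|_{L^2(\Omega_d)}\le C\gamma^\mu$. Consequently
\begin{equation*}
\int_{\Omega_d}|q_1-q_2|u_1^2\le\int_{\Omega_d}\big(f+K|u_1+u_2||w|\big)\le C\gamma^\mu .
\end{equation*}
We conclude as in \cite{A}. By \eqref{K}, H\"older's inequality and \eqref{uc},
\begin{equation*}
\int_{\Omega_d}|q_1-q_2|\le C\int_{\Omega_d}|q_1-q_2|^{\frac{\delta}{\delta+2}}\le C\Big(\int_{\Omega_d}|q_1-q_2|u_1^2\Big)^{\frac\delta{\delta+2}}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal N$ be the set of Theorem \ref{local}. We may assume $\varepsilon\le1$. By \eqref{comp} and interior estimates, $u_1,u_2$ and their gradients are bounded by $C$ in $\Omega_{d/4}$.

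We first find a regular zero. Let $u_1(z)=0$, $z\in\Omega_d$. By \eqref{uc} there is $x\in B_{d/8}(z)$ with $|u_1(x)|\ge c$. Let $x_0$ be a zero of $u_1$ nearest to $x$, and let $\ell=|x-x_0|\le d/8$. By the gradient bound, $|u_1|\ge c/2$ on a ball $B_{2c'}(x)$, with $c'$ depending only on $d$ and the a priori data. Since $|u_1|$ is superharmonic in $B_\ell(x)$, comparison with a radial harmonic function in $B_\ell(x)\setminus B_{c'}(x)$ gives $|\nabla u_1(x_0)|\ge C^{-1}$. Note that $x_0\in\Omega_{3d/4}$.

Next we pass from an $L^1$ error to a uniform one. Let $R=\min\{d/4,K^{-3/2}\}$, $B=B_R(x_0)$ and $\varepsilon'=\varepsilon^{1/(n+1)}$. The positive parts of $u_1^2-K^2u_2^2$ and of $u_2^2-K^2u_1^2$ have Lipschitz constant at most $C$ in $B_{2R}(x_0)$, and integral at most $K\varepsilon$ by \eqref{comp}. Hence they are at most $C\varepsilon'$ in $B$, and
\begin{equation*}
K^{-3}u_2^2-C\varepsilon'\le q_1u_1^2\le K^3u_2^2+C\varepsilon'\quad\text{in }B .
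\end{equation*}
Define $\tilde q$ in $B$ as the point of $[K^{-3},K^3]$ nearest to $q_1u_1^2/u_2^2$, with $\tilde q=q_2$ where $u_2=0$. Then
\begin{equation*}
|\tilde qu_2^2-q_1u_1^2|\le\min\{f,C\varepsilon'\},\qquad |(\tilde q-q_2)u_2|^2\le\min\{2K^3f,C\}.
\end{equation*}
In particular $\|(\tilde q-q_2)u_2\|_{L^{n+1}(B)}\le C\varepsilon'$. The first Dirichlet eigenvalue of $B$ exceeds $2R^{-2}\ge2K^3$, so there is a unique $\tilde u\in u_2+W_0^{1,2}(B)$ with $\Delta\tilde u+\tilde q\tilde u=0$. We have $(\Delta+\tilde q)(\tilde u-u_2)=(q_2-\tilde q)u_2$. By coercivity and \cite[Theorem 8.15]{GT},
\begin{equation*}
\|\tilde u-u_2\|_{L^\infty(B)}\le C\varepsilon',\qquad\text{whence}\qquad\|\tilde q\tilde u^2-q_1u_1^2\|_{L^\infty(B)}\le C\varepsilon'.
\end{equation*}
Apply Theorem \ref{local} to $(q_1,u_1)$ and $(\tilde q,\tilde u)$, with $K^3$ in place of $K$. For $\varepsilon$ below a threshold which depends also on $q_1$, we obtain
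\begin{equation*}
\min_\pm\|u_1\pm u_2\|_{L^\infty(B_{r_1}(x_0))}\le C(\varepsilon')^{\theta/6},
\end{equation*}
and Lemma \ref{ball} gives \eqref{stab}. Above the threshold, \eqref{stab} follows from \eqref{K} by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\sigma=\sqrt{K\varepsilon}$ and $\psi=|u_1|-|u_2|$. By \eqref{comp} and continuity, $|\psi|\le\sigma$ wherever $u_1u_2=0$. Together with \eqref{errD}, this gives $|\psi|\le\sigma$ on $\partial D$. Thus $O=\{x\in D\ |\ \psi(x)>2K\sigma\}$ has compact closure in $D\cap\{u_2\ne0\}$, and $\psi=2K\sigma$ on $\partial O$. Applying \eqref{good} locally to $\pm u_1,\pm u_2$ we find $\Delta\psi\ge K^{-1}\psi-2\sigma\ge0$ in $O$. By the maximum principle $O$ is empty. The same argument applies to $-\psi$, so
\begin{equation}\label{inD}
\big||u_1|-|u_2|\big|\le2K\sigma\quad\text{in }D .
\end{equation}

We claim that $|u_1|\ge a$ at some point of $D\cap\Omega_{d/2}$, where $a>0$ depends only on $d$ and the a priori data. We use the modified Harnack chains of Lin and Lin \cite{LL}. Let $x\in D\cap\Omega_{d/2}$ and $\ell=\min\{\operatorname{dist}(x,\partial D),d/16\}$. Harnack's inequality in $B_\ell(x)$, \eqref{uc} and interior estimates give
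\begin{equation}\label{chain}
\ell\le C|u_1(x)|^{1/N},\qquad |u_1|+\ell|\nabla u_1|\le C|u_1(x)|\quad\text{in }B_{2\ell}(x).
\end{equation}
Suppose $|u_1(x)|<a$, with $a$ small. Then $\ell<d/16$, so $\partial B_\ell(x)$ contains a zero of $u_1$. By \eqref{chain}, $|u_1|\le|u_1(x)|/2$ on a fixed fraction of this sphere. On the other hand, by the equation, the mean of $|u_1|$ over the sphere is at least $(1-C\ell^2)|u_1(x)|$. Hence, if $a$ is small enough, there is $x^+\in\partial B_\ell(x)$ with $|u_1(x^+)|\ge(1+c)|u_1(x)|$. Clearly $x^+\in D$.

Start from a point of $D\cap\Omega_d$ and repeat this step as long as $|u_1|<a$. By \eqref{chain}, the total length of the steps is at most $Ca^{1/N}\sum_{i\ge0}(1+c)^{-i/N}$, which is less than $d/4$ for small $a$. So the chain stays in $\Omega_{d/2}$. It stops because $|u_1|$ grows geometrically, and the claim follows.

Consequently $|u_1|\ge a/2$ on a ball $B_r(x)\subset D$ with $r\ge c$ and $B_{2r}(x)\subset\Omega$. If $2K\sigma<a/2$, then $u_2$ has no zeros in this ball by \eqref{inD}, and after a change of sign of $u_2$ we have $|w|\le2K\sigma$ there. Lemma \ref{ball} gives \eqref{stab}. If $2K\sigma\ge a/2$, then \eqref{stab} follows from \eqref{K}.
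\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Let $\tilde q\tilde u^2=qu^2$. If $u$ changes sign, then $\tilde q=q$ by Theorem \ref{main}, applied with all small $d$ and $\varepsilon$. If $u=0$ on $\partial\Omega$, then $\tilde u=0$ on $\partial\Omega$ by \eqref{comp}, and Theorem \ref{one} applies. In the remaining case $u$ or $-u$ is positive, by the strong maximum principle, and the first example of the Introduction shows that $q$ is not determined.
\end{proof}

\section{The exceptional set}
Let $\Lambda,L\ge2$ be integers. We think of $\Lambda$ as fixed and of $L$ as large, and in this section $c,C$ depend only on $n$ and $\Lambda$. Set
\begin{equation}\label{scales}
\tau=e^{-L},\qquad h=L^{-\Lambda},\qquad m=L^{2n+1},\qquad r=2^{-k}/h,
\end{equation}
where $k$ is the least integer for which $r\le L^{-2}m^{-n}$. Thus $k+\log(1/r)\le C\log L$.

Let $T(s)$ be the point of $[1-\Lambda^{-1},1+\Lambda^{-1}]$ nearest to $s\in\mathbb R$. For $\kappa\in[-\Lambda,1-2/\Lambda]$ we have
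\begin{equation}\label{lambda}
\Lambda^{-1}\le1-\kappa T\le\Lambda+2 ,
\end{equation}
and we define
\begin{equation*}
G_\kappa(U,V)=\frac{U\,T(V/U)}{1-\kappa T(V/U)}\quad\text{if }U\ne0,\qquad G_\kappa(0,V)=0 .
\end{equation*}
The function $G_\kappa$ has the sign of $U$, and $|G_\kappa|+|\partial_\kappa G_\kappa|\le C|U|$. It is Lipschitz in $(U,V)$ with constant $C$, because $T$ is Lipschitz and $T'$ has compact support.

\begin{definition}\label{pair}
Let $Q\in L^\infty(B_4)$, $|Q|\le1$. Two functions $U,V\in C^1(B_4)$ form a \emph{matched pair} for $Q$, with parameter $\kappa\in[-\Lambda,1-2/\Lambda]$ and direction $\nu\in\mathbb R^n$, $|\nu|=1$, if in $B_4$
\begin{gather}
\Delta U=-QU,\qquad|\Delta V-QG_\kappa(U,V)|\le\tau,\label{P1}\\
|V|\le2|U|+\tau,\label{P2}\\
|U(0)|\le\tfrac1{10},\qquad|\nabla U|,|\nabla V|\le4,\qquad\partial_\nu U,\partial_\nu V\ge\tfrac12 .\label{P3}
\end{gather}
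\end{definition}

Let $\mathcal N_{\Lambda,L}$ be the set of those $q\in L^\infty(\Omega)$ for which there is $z\in2^{-k}\mathbb Z^n$, with $B_{4h}(z)\subset\Omega$, such that $Q(x)=h^2q(z+hx)$ satisfies $|Q|\le1$ in $B_4$ and has a matched pair. Matched pairs are uniformly bounded and have uniformly bounded Laplacians, so they are precompact in $C^1_{loc}(B_4)$. Conditions \eqref{P1}--\eqref{P3} pass to the limit, hence $\mathcal N_{\Lambda,L}$ is closed. We define the Borel set
\begin{equation}\label{N}
\mathcal N=\bigcup_{\Lambda\ge2}\ \bigcap_{L_0\ge2}\ \bigcup_{L\ge L_0}\mathcal N_{\Lambda,L}.
\end{equation}

\begin{theorem}\label{prob}
For every $\Lambda\ge2$ and $b\in(0,1]$ there is $L_0$, depending only on $n,\Lambda,b,|\Omega|$, such that
\begin{equation*}
\mathbb P(q_0+bp_t\in\mathcal N_{\Lambda,L})\le e^{-L^2}\quad\text{for all }L\ge L_0\text{ and }q_0\in L^\infty(\Omega).
\end{equation*}
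In particular, by the Borel--Cantelli lemma, $\mathcal N$ is negligible.
\end{theorem}

We first select $m$ bumps close to the nodal set and on one side of it. Put $N_0=8+4\sqrt n$. We say that points $y_1,\dots,y_m\in r\mathbb Z^n\cap B_{1/2}$ are \emph{adapted} to a matched pair $(U,V)$ if
\begin{equation}\label{adapted}
|y_i-y_j|\ge\frac1{200m}\quad(i\ne j),\qquad 8r\le U(y_j)\le N_0r .
\end{equation}
For large $L$ every matched pair has adapted points. Indeed, since $n\ge2$, there is a unit vector $\xi\perp\nu$. At the points $j\xi/(100m)$, $j=1,\dots,m$, we have $|U|\le0.14$. Moving from each of them by at most $0.3$ in the direction $\pm\nu$, we reach a point where $U=(8+2\sqrt n)r$. We take as $y_j$ a nearest point of $r\mathbb Z^n$, which is at distance at most $\sqrt n\,r/2$.

The next lemma says that the amplitudes of these $m$ bumps are determined by the values of the pair at only $O(L^{2n})$ points. Its first step is in the spirit of the determining nodes of Foias and Temam \cite{FT}.

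\begin{lemma}\label{determ}
Let $(U,V)$ and $(\tilde U,\tilde V)$ be matched pairs for $Q$ and $\tilde Q$, with parameters $\kappa,\tilde\kappa$ and directions $\nu,\tilde\nu$, and let $y_1,\dots,y_m$ be adapted to both. Assume that
\begin{equation*}
Q(x)-\tilde Q(x)=\sum_{j=1}^m\delta_j\,\phi\Big(\frac{x-y_j}r\Big),\qquad|\kappa-\tilde\kappa|\le\tau,
\end{equation*}
and that $|U-\tilde U|,|V-\tilde V|\le\tau$ on $L^{-2}\mathbb Z^n\cap B_4$. If $L$ is large enough in terms of $n$ and $\Lambda$, then
\begin{equation*}
\max_j|\delta_j|\le C\tau r^{-3}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\delta=\max_j|\delta_j|$, so that $\delta\le2$. Renumbering the points, and interchanging the pairs if necessary, we may assume $\delta_1=\delta$. Set
\begin{equation*}
X=(X_1,X_2)=(U-\tilde U,V-\tilde V),\qquad\omega=\tau+L^{-2}\delta r^2 .
\end{equation*}
By \eqref{P1} and the Lipschitz properties of $G$,
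\begin{equation}\label{eqX}
\Delta X=\sum_{j=1}^mS_j+O(|X|+\tau),\qquad S_j=\delta_j\,\phi\Big(\frac{x-y_j}r\Big)\big(-U,\,G_\kappa(U,V)\big).
\end{equation}
By \eqref{P3} and \eqref{adapted},
\begin{equation}\label{onbump}
4r\le U\le Cr,\qquad0\le G_\kappa(U,V)\le Cr\quad\text{in }B_r(y_j).
\end{equation}
Let $I_j(x)=\int|x-y|^{1-n}|S_j(y)|\,dy$. Then $I_j\le C\delta r^2$ everywhere, and $I_j(x)\le C\delta r^{n+1}m^{n-1}$ if $|x-y_j|\ge1/(400m)$. For each $x$, this last condition holds for all indices $j$ but at most one. Since $r^{n-1}m^n\le L^{-2}$, we obtain
\begin{equation}\label{pot}
\sum_{j\ge1}I_j\le C\delta r^2\ \text{ in }B_4,\qquad\sum_{j\ge2}I_j\le CL^{-2}\delta r^2\ \text{ in }B_{1/(400m)}(y_1).
\end{equation}
We shall use the following consequence of Green's representation in a ball:
\begin{equation}\label{grad}
|\nabla Y(x)|\le\frac C\ell\sup_{B_\ell(x)}|Y|+C\int_{B_\ell(x)}|x-y|^{1-n}|\Delta Y(y)|\,dy .
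\end{equation}

\emph{Step 1. The size of $X$.} Let $2\le s\le3-1/L$. By \eqref{eqX}, \eqref{pot} and \eqref{grad} with $\ell=1/(2L)$,
\begin{equation*}
|\nabla X|\le CL\sup_{B_{s+1/L}}|X|+C(\tau+\delta r^2)\quad\text{in }B_{s+1/(2L)} .
\end{equation*}
Every point of $B_s$ is within $\sqrt nL^{-2}\le1/(2L)$ of a grid point, where $|X|\le2\tau$. So, for large $L$,
\begin{equation*}
\sup_{B_s}|X|\le e^{-1}\sup_{B_{s+1/L}}|X|+C\omega .
\end{equation*}
We iterate this $L$ times. Since $|X|\le C$ and $e^{-L}=\tau$, we get
\begin{equation}\label{Xsmall}
|X|\le C\omega\quad\text{in }B_2 .
\end{equation}

\emph{Step 2. The effect of the first bump.} By \eqref{P3} and \eqref{adapted}, $U$ has a zero $x^1$ on the line $y_1+\mathbb R\nu$ with $|x^1-y_1|\le2N_0r$. For a unit vector $\xi\perp\nu$, it also has a zero $x^2$ on the line $y_1+(2N_0+3)r\xi+\mathbb R\nu$, and $(2N_0+3)r\le|x^2-y_1|\le Cr$. Let $\Phi$ be the fundamental solution of $-\Delta$. For $y\in B_r(y_1)$ we have $|x^1-y|\le(2N_0+1)r$ and $|x^2-y|\ge(2N_0+2)r$. Hence, in every dimension $n\ge2$,
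\begin{equation*}
\Phi(x^1-y)-\Phi(x^2-y)\ge cr^{2-n}.
\end{equation*}
By \eqref{onbump}, the components of $W=-\Phi*S_1$ therefore satisfy
\begin{equation*}
W_1(x^1)-W_1(x^2)\ge c\delta r^3,\qquad W_2(x^1)-W_2(x^2)\le0 .
\end{equation*}
Moreover $\Delta W=S_1$ and $|W|\le C\delta r^3\log(1/r)\le C\omega$ in $B_2$. Apply \eqref{grad} to $X-W$ with $\ell=1$. By \eqref{eqX}, \eqref{Xsmall} and the second inequality in \eqref{pot}, we find $|\nabla(X-W)|\le C\omega$ on the segment from $x^1$ to $x^2$. Thus
\begin{equation}\label{opposite}
X_1(x^1)-X_1(x^2)\ge c\delta r^3-Cr\omega,\qquad X_2(x^1)-X_2(x^2)\le Cr\omega .
\end{equation}

\emph{Step 3. The common nodal set.} Let $i=1,2$. For large $L$ we have $|\tilde U(x^i)|=|X_1(x^i)|\le C\omega\le r$. So $\tilde U$ has a zero $\tilde x^i$ on the line $x^i+\mathbb R\tilde\nu$, within $2r$ of $x^i$. By Cauchy's mean value theorem,
\begin{equation*}
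\tilde V(x^i)-\tilde V(\tilde x^i)=\lambda_i\tilde U(x^i),\qquad\lambda_i=\frac{\partial_{\tilde\nu}\tilde V(z^i)}{\partial_{\tilde\nu}\tilde U(z^i)}\in[\tfrac18,8],
\end{equation*}
for some $z^i$ on the segment from $x^i$ to $\tilde x^i$. By \eqref{P2}, $|V(x^i)|\le\tau$ and $|\tilde V(\tilde x^i)|\le\tau$. Therefore
\begin{equation}\label{same}
|X_2(x^i)-\lambda_iX_1(x^i)|\le2\tau .
\end{equation}
The functions $\tilde U,\tilde V$ and their Laplacians are bounded by $C$, so their gradients are log-Lipschitz in $B_2$ \cite[Theorem 3.9]{GT}. It follows that $|\lambda_1-\lambda_2|\le Cr\log(1/r)$. From \eqref{same} and \eqref{Xsmall},
\begin{equation*}
\lambda_1\big(X_1(x^1)-X_1(x^2)\big)\le X_2(x^1)-X_2(x^2)+4\tau+Cr\log(1/r)\,\omega .
\end{equation*}
Inserting \eqref{opposite} and recalling that $\log(1/r)\le C\log L$, we arrive at
\begin{equation*}
c\delta r^3\le C\tau+C\,\frac{\log L}{L^2}\,\delta r^3 .
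\end{equation*}
For large $L$ the last term is absorbed by the left hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
Fix a centre $z\in2^{-k}\mathbb Z^n$ with $B_{4h}(z)\subset\Omega$, and distinct points $y_1,\dots,y_m\in r\mathbb Z^n\cap B_{1/2}$. For large $L$ the number of such choices is at most
\begin{equation}\label{count}
2^{kn}|\Omega|\,(Cr^{-n})^m\le e^{Cm\log L}.
\end{equation}
Let $Q_t(x)=h^2(q_0+bp_t)(z+hx)$. Let $\mathcal A$ be the set of those $t$ for which $|Q_t|\le1$ in $B_4$ and $Q_t$ has a matched pair to which $y_1,\dots,y_m$ are adapted. The map $t\mapsto p_t$ is continuous from the product topology to $L^\infty(\Omega)$. By the compactness of matched pairs, $\mathcal A$ is closed, and hence measurable.

Denote by $t^1,\dots,t^m$ the variables in \eqref{random} with indices $(k,2^kz+y_j/r)$, and freeze all the other variables. The dependence of $Q_t$ on $t^1,\dots,t^m$ is through the term
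\begin{equation*}
bh^2e^{-k^2}\sum_{j=1}^mt^j\phi\Big(\frac{x-y_j}r\Big).
\end{equation*}
For each $(t^1,\dots,t^m)$ in the resulting section of $\mathcal A$, choose a matched pair as in the definition of $\mathcal A$. Record the integer parts of $\kappa/\tau$ and of the values of $U/\tau$ and $V/\tau$ on $L^{-2}\mathbb Z^n\cap B_4$. There are at most $(C/\tau)^{CL^{2n}}\le e^{Cm}$ possible records. If $t$ and $\tilde t$ have the same record, Lemma \ref{determ} gives, for large $L$,
\begin{equation*}
\max_j|t^j-\tilde t^j|\le Cb^{-1}h^{-2}r^{-3}e^{k^2}\tau\le b^{-1}e^{C(\log L)^2-L}\le e^{-L/2}.
\end{equation*}
So the section is covered by $e^{Cm}$ cubes of side $e^{-L/2}$ in $\mathbb R^m$. By Fubini's theorem, $\mathbb P(\mathcal A)\le e^{Cm-mL/2}$. Every matched pair has adapted points, so summing over the choices counted in \eqref{count} gives
\begin{equation*}
\mathbb P(q_0+bp_t\in\mathcal N_{\Lambda,L})\le e^{Cm\log L-mL/2}\le e^{-L^2}
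\end{equation*}
for large $L$.
\end{proof}

\section{The estimate near the nodal set}
We need the H\"older stability of the Cauchy problem in the following form. It is obtained by applying \cite[Theorem 1.7]{ARRV} on each side of $\Sigma$, and then the local boundedness estimate \cite[Theorem 8.17]{GT}.

\begin{theorem}[Stability for the Cauchy problem]\label{cauchy}
There are $\theta\in(0,1)$ and $C>0$, depending only on $n$, with the following property. Let $\Sigma$ be the intersection of $B_1$ with a graph through the origin having Lipschitz constant at most $1$. Let $v\in C^1(B_1)$ satisfy $|\Delta v|\le|v|+\gamma$ in $B_1$ and $|v|+|\nabla v|\le\gamma$ on $\Sigma$. Then
\begin{equation*}
\sup_{B_{1/8}}|v|\le C\gamma^\theta\Big(\gamma+\sup_{B_1}|v|\Big)^{1-\theta}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal N$ be given by \eqref{N}, and $\theta$ by Theorem \ref{cauchy}. In this proof constants depend only on $n,K,A,R$. Let $\sigma=\sqrt{K\varepsilon}$, define the integer $L$ by
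\begin{equation*}
e^{-3(L+1)}<\sigma\le e^{-3L},
\end{equation*}
and set $\tau=e^{-L}$. Taking $\varepsilon_0$ small amounts to taking $L$ large. We write $o(1)$ for quantities which tend to $0$ as $L\to\infty$, at a rate depending only on $n,K,A,R$. Let $Z=\{u_1=0\}$. By Lemma \ref{point} and continuity,
\begin{equation}\label{basic}
|u_1|\le K|u_2|+\sigma,\quad|u_2|\le K|u_1|+\sigma,\quad|\Delta w|\le K|w|+2\sigma .
\end{equation}
In particular $|w|\le\sigma$ on $Z$, and $u_1,u_2$ are bounded by $C$ in $C^{1,1/2}(B_{R/2}(x_0))$.

\emph{Step 1. Normalization.} Let $\nu=\nabla u_1(x_0)/|\nabla u_1(x_0)|$. For $0<s<R/2$, Taylor's formula and \eqref{basic} give
\begin{equation*}
s|\partial_\nu u_2(x_0)|\ge|u_2(x_0+s\nu)|-\sigma-Cs^{3/2}\ge\frac{s}{KA}-2\sigma-Cs^{3/2}.
\end{equation*}
Taking first $s$ small and then $L$ large, and changing the sign of $u_2$ if necessary, we get $\partial_\nu u_2(x_0)\ge1/(2KA)$. We can therefore fix $0<r_0\le\min\{R/8,K^{-1/2}\}$ and an integer $\Lambda\ge3+3/\theta$, both depending only on $n,K,A,R$, such that
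\begin{equation}\label{flat}
|\nabla u_1-\nabla u_1(x_0)|\le\frac{|\nabla u_1(x_0)|}{10},\qquad\frac2\Lambda\le\frac{\partial_\nu u_2}{\partial_\nu u_1}\le\Lambda\quad\text{in }B_{4r_0}(x_0).
\end{equation}
Let $y\in Z\cap B_{2r_0}(x_0)$ and $s\le r_0$. In the closed cylinder with centre $y$, axis $\nu$, radius $s$ and height $2s$, the set $Z$ is a graph over the whole base, with Lipschitz constant at most $1$. This cylinder contains $B_s(y)$ and is contained in $B_{2s}(y)$.

If $|\nabla w|\le\tau$ on $Z\cap B_{r_0}(x_0)$, then Theorem \ref{cauchy}, applied to $w(x_0+r_0x)$, gives $|w|\le C\tau^\theta\le C\varepsilon^{\theta/6}$ in $B_{r_0/8}(x_0)$. This is \eqref{eq:local}. Assume therefore that
\begin{equation}\label{bad}
|\nabla w|>\tau\quad\text{at some point of }Z\cap B_{r_0}(x_0).
\end{equation}
We shall prove that, if $L$ is large in terms of $n,K,A,R$, then \eqref{bad} implies $q_1\in\mathcal N_{\Lambda,L}$. Since $q_1\notin\mathcal N$, there is $L_1=L_1(q_1,\Lambda)$ such that $q_1\notin\mathcal N_{\Lambda,L}$ for all $L\ge L_1$, and the theorem will follow.

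\emph{Step 2. A ball in which $w$ is almost linear.} We use Cauchy data to find a ball of controlled growth centred on a hypersurface, an idea related to Logunov's hyperplane lemma \cite{Lo}. Start from the point in \eqref{bad}. Whenever possible, move to a point of $Z$, at distance less than $L^{-2}$, where $|\nabla w|$ is more than twice as large. Since $\nabla w$ is bounded and $2^{2L}\tau\to\infty$, the process stops in fewer than $2L$ steps, after a total displacement of at most $2/L\le r_0$. We obtain $y\in Z\cap B_{2r_0}(x_0)$ such that
\begin{equation*}
\gamma:=|\nabla w(y)|>\tau,\qquad|\nabla w|\le2\gamma\quad\text{on }Z\cap B_{L^{-2}}(y).
\end{equation*}
Note that $\sigma/\gamma\le\tau^2$. Let $I=\lceil\theta^{-1}\log L\rceil$, and for $0\le i\le I$ set
\begin{equation*}
s_i=8^{-i}L^{-2},\qquad v_i(x)=\frac{w(y+s_ix)}{\gamma s_i},\qquad a_i=1+\sup_{B_1}|v_i| .
\end{equation*}
For large $L$ we have $s_i\ge L^{-2-3/\theta}\ge\tau^2$. By \eqref{basic}, $|\Delta v_i|\le|v_i|+3$ in $B_1$, and $|v_i|+|\nabla v_i|\le3$ on the rescaled set $Z$. Theorem \ref{cauchy} yields $a_{i+1}\le Ca_i^{1-\theta}$. As $a_0\le e^{2L}$,
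\begin{equation*}
\log a_I\le C+2L(1-\theta)^I\le C .
\end{equation*}
Thus $v_I$ is bounded by $C$ in $C^{1,1/2}(B_{1/2})$. Let $h,k,r$ be as in \eqref{scales}. Since $h/s_I\le1/L$,
\begin{equation}\label{linear}
|\nabla w-\nabla w(y)|\le C\gamma L^{-1/2}\quad\text{in }B_{10h}(y).
\end{equation}

Set $\alpha=\partial_\nu u_1(y)$, $\beta=\partial_\nu w(y)$ and $\kappa=\beta/\alpha$. By \eqref{flat}, $\kappa\in[-\Lambda,1-2/\Lambda]$. For each unit vector $\xi\perp\nu$, the set $Z$ contains a point $y+h(\xi+s\nu)$ with $|s|\le1$. Since $|w|\le\sigma$ at this point and at $y$, \eqref{linear} gives
\begin{equation*}
|\partial_\xi w(y)|\le|\beta|+2\sigma/h+C\gamma L^{-1/2}=|\beta|+o(1)\gamma .
\end{equation*}
Hence $\gamma\le2|\beta|+o(1)\gamma$, and $|\beta|\ge\gamma/3$ for large $L$.

\emph{Step 3. Construction of a matched pair.} Let $z$ be a point of $2^{-k}\mathbb Z^n$ nearest to $y$. Then $|z-y|\le\sqrt n\,rh$, so $B_{4h}(z)\subset B_{5h}(y)\subset\Omega$. For $x\in B_4$ define
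\begin{equation*}
U(x)=\frac{u_1(z+hx)}{\alpha h},\qquad V(x)=\frac{w(z+hx)}{\beta h},\qquad Q(x)=h^2q_1(z+hx).
\end{equation*}
For large $L$ we have $|Q|\le1$, and clearly $\Delta U=-QU$. By \eqref{linear} and the $C^{1,1/2}$ bound on $u_1$,
\begin{equation}\label{ones}
\partial_\nu u_1/\alpha=1+o(1),\qquad\partial_\nu w/\beta=1+o(1)\quad\text{in }B_{10h}(y).
\end{equation}
Also $|\nabla U|\le2$, $|\nabla V|\le3+o(1)$ and $|U(0)|\le2\sqrt n\,r$. This proves \eqref{P3}.

Each point of $B_{5h}(y)$ is joined to $Z$ by a segment parallel to $\nu$ and contained in $B_{10h}(y)$. Integrating \eqref{ones} along this segment we obtain, for large $L$,
\begin{equation}\label{close}
|V-U|\le\frac{|U|}\Lambda+\frac\sigma{|\beta|h}.
\end{equation}
The last term is at most $3\tau^2/h\le\tau$, so \eqref{P2} holds.

It remains to check the equation for $V$. At corresponding points of $B_4$ and $B_{4h}(z)$, write $T=T(V/U)$, with $T=1$ where $U=0$, and let $\lambda=1-\kappa T$. By \eqref{close}, $|V-TU|\le\sigma/(|\beta|h)$. In the original variables this reads $|w-\kappa Tu_1|\le\sigma$, that is,
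\begin{equation*}
|u_2-\lambda u_1|\le\sigma .
\end{equation*}
Since $\lambda>0$ and $\big|\sqrt{q_1}|u_1|-\sqrt{q_2}|u_2|\big|\le\sqrt\varepsilon$, it follows that $|\sqrt{q_1}-\lambda\sqrt{q_2}|\,|u_1|\le C\sigma$. By \eqref{lambda} we get $|q_1-\lambda^2q_2|\,|u_1|\le C\sigma$, and then $|q_2u_2-q_1u_1/\lambda|\le C\sigma$. Therefore
\begin{equation*}
\Delta w=q_2u_2-q_1u_1=\kappa\,q_1u_1\frac{T}{1-\kappa T}+O(\sigma).
\end{equation*}
Multiplying by $h/\beta$ we find
\begin{equation*}
|\Delta V-QG_\kappa(U,V)|\le Ch\sigma/|\beta|\le C\tau^2\le\tau .
\end{equation*}
So \eqref{P1} holds, $(U,V)$ is a matched pair for $Q$, and $q_1\in\mathcal N_{\Lambda,L}$.
\end{proof}

\begin{remark}
The constant in Theorem \ref{main} depends on $q_1$ only through the least admissible value of $L_1$, and the proofs bound it by $Ce^{CL_1}$, with $C$ depending only on $d$ and the a priori data. Suppose that $q_1=q_0+bp_t$ satisfies \eqref{K} for all $t$. By Theorem \ref{prob}, $\mathbb P(L_1>L)\le2e^{-L^2}$ for large $L$. Hence the stability constant has finite moments of every order, with bounds independent of $q_0$.
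\end{remark}

\end{document}
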